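\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\eps{\varepsilon}
\newcommand\eup{\varepsilon_{\mathrm{upper}}}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\one{\mathbf 1}
\DeclareMathOperator\mult{mult}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\ini{in}

\begin{document}

\title{Seshadri fibrations in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
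Syzdek and Szemberg proved that a surface is fibered by Seshadri curves if its Seshadri constant at $r$ very general points is less than $\sqrt{1-1/r}$ times the volume bound. We prove a fibration theorem of this kind in every dimension, with a factor whose distance from $1$ is doubly exponentially small in $r$ and does not depend on the variety or its polarization. The fibers compute the Seshadri constant up to an arbitrarily small relative error, and this error cannot be removed.
\end{abstract}

\section{Introduction}

Let $L$ be an ample line bundle on a smooth complex projective variety $X$ of dimension $n\ge2$. Its Seshadri constant $\eps(L;r)$ at $r$ very general points is at most $\eup(L;r)=\sqrt[n]{L^n/r}$. By work of Nakamaye \cite{Nak} and of Hwang and Keum \cite{HK}, a single point constant far below this bound is caused by a fibration. For surfaces and $r\ge2$, Syzdek and Szemberg \cite[Theorem 4.1]{SS} obtained a fibration by Seshadri curves whenever $\eps(L;r)<\sqrt{1-1/r}\cdot\eup(L;r)$; see also \cite{HM}. In arbitrary dimension there is a lower bound of K\"uchle \cite{Ku2}, recalled in Theorem \ref{kuechle}. In all these results the relative distance from $\eup(L;r)$ is of order $1/r$.

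Recently OpenAI \cite{OAI} proved the Nagata--Biran conjecture: on a fixed pair $(X,L)$ one has $\eps(L;r)=\eup(L;r)$ for all large $r$. The effective versions \cite{Bru,Ito26,LU} require $r$ to be of the order of $m_0^nL^n$, where $m_0L$ is very ample or base point free. So they do not apply when $r$ is fixed and $(X,L)$ is arbitrary, which is the setting of the fibration theorems.

In this paper we replace $1/r$ by a doubly exponentially small quantity, uniformly in $(X,L)$. We show in Theorem \ref{main} that there is a constant $A=A(n)$ such that
\[
 \eps(L;r)\ \ge\ \Bigl(1-\frac{2^{-2^\ell}}{r}\Bigr)\min\bigl\{(1-\gamma)\,\eps(L;1),\ \eup(L;r)\bigr\}
\]
whenever $0<\gamma\le\frac12$, $\ell\ge1$ and $r\ge\gamma^{-A}\ell$. It follows that either $\eps(L;r)$ is maximal up to the first factor, or $X$ has a rational fibration whose fibers compute $\eps(L;r)$ up to the factor $1+\gamma$. Scrolls show that $\gamma=0$ is impossible. We also obtain an exact ampleness criterion on blow-ups, for multiplicities that may be doubly exponential in $r$. We have not been able to remove the first factor altogether, see Conjecture \ref{conj}.

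The proof collides groups of points into weighted points with almost resonant weights. Such a point can be moved at very small cost, and differentiation in the manner of Xu \cite{Xu} and Ein--K\"uchle--Lazarsfeld \cite{EKL} then raises the current error to a fixed power greater than $1$. Each step uses a bounded number of points. As in \cite{OAI}, and earlier in the symplectic work of Buse and Hind \cite{BH}, we change weights two at a time. The nodal cubic of \cite{OAI} costs a factor $2$ in the size of the points, see \cite[Proposition 8.1]{Ito26}. To allow every $\gamma>0$ we use a connectedness argument instead.

\section{Preliminaries and auxiliary lemmas}

Recall that $\eps(L;r)$ is the infimum of $L.C/\sum\mult_{P_i}C$ over the curves $C$ meeting a very general set $\{P_1,\dots,P_r\}$. Curves are always reduced and irreducible. We allow $L$ to be a positive real multiple of an ample line bundle. Then $k\gg0$ means that $kL$ is a sufficiently high power of a suitable line bundle.

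\begin{definition}
A \emph{shape} is a vector $a\in\R^n_{>0}$, and $\vol(a)=a_1\cdots a_n$. The \emph{weight} of a monomial $z^u$ is $\sum u_l/a_l$. A \emph{chart} is a smooth point $P$ with local coordinates $z_1,\dots,z_n$. Given a chart, $v_a(f)$ is the least weight of a monomial of the germ $f$. For a curve $C$ we put
\[
 m_a(C)=\sum_b\ \min_l\ a_l\ord_b(z_l),
\]
where $b$ runs over the branches of $C$ at $P$.
\end{definition}

For $\one=(1,\dots,1)$ these are the usual multiplicities. In general they depend only on a finite jet of the chart, so we may speak of very general charts. For shapes $a^i$ with charts at distinct points $P_i$ we write $v_i$ and $m_i$. If $\sigma\in H^0(kL)$ does not vanish on $C$, then restriction to the branches gives
\begin{equation}\label{bezout}
 kL.C\ge\sum v_i(\sigma)\,m_i(C).
\end{equation}
Counting monomials shows that for $c_i\ge0$ and $k\gg0$
\begin{equation}\label{count}
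 \sum c_i^n\vol(a^i)<L^n\ \Longrightarrow\ \text{some $0\ne\sigma\in H^0(kL)$ has $v_i(\sigma)\ge c_ik$ for all $i$.}
\end{equation}

We say that the shapes $a^i$ \emph{fit} into $L$ at the given charts if $\sum m_i(C)\le L.C$ for all curves $C$. A space of sections \emph{separates $x$-jets} if the coefficients of all monomials of weight at most $x$ can be prescribed at all the charts simultaneously. It is standard that
\begin{equation}\label{demailly}
 \eps(L;r)\ge\lfloor x\rfloor/k
\end{equation}
if $H^0(kL)$ separates $x$-jets for $r$ copies of $\one$ at some points, see \cite[\S2.1]{Ito26}. Part (b) of the next lemma is a form of Dyson's lemma, compare \cite{EV}.

\begin{lemma}\label{fit}
Let $X$ be a normal projective variety and suppose that the shapes $a^i$ fit into $L$.
\begin{itemize}
\item[(a)] For $\theta<1$ and $k\gg0$ the space $H^0(kL)$ separates $\theta k$-jets.
\item[(b)] Every nonzero $\sigma\in H^0(kL)$ satisfies $\sum\vol(a^i)\,v_i(\sigma)\le kL^n$.
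\end{itemize}
\end{lemma}
\begin{proof}
The hypothesis survives if we decrease the entries of the $a^i$ or scale $L$ up. By approximation we may therefore assume that all data are rational. Let $\pi$ be the weighted blow-up of the $v_i$. Normalize its exceptional $\mathbb Q$-divisors $Z_i$ so that $Z_i$ has coefficient $v_i(\sigma)$ in $\pi^*\operatorname{div}\sigma$. Then $-\sum Z_i$ is $\pi$-ample, $(-Z_i)^n=-\vol(a^i)$, and $Z_i$ has degree $m_i(C)$ on the proper transform of $C$.

Hence $H=\pi^*L-\sum Z_i$ is nef. Intersecting $H^{n-1}$ with the proper transform of $\operatorname{div}\sigma$ gives (b). For rational $0<\theta'<1$ the class $\pi^*L-\theta'\sum Z_i$ is ample, and Serre vanishing with $\theta'>\theta$ gives (a).
\end{proof}

We shall use the degeneration to initial forms, as in \cite{Ito13,OAI}.

\begin{lemma}\label{zoom}
Let $V$ be a finite dimensional space of germs at a chart $P$, and let $\ini_a(V)$ be the span of the lowest weight parts of its elements.
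\begin{itemize}
\item[(a)] If $\ini_a(V)$ separates certain jets at charts of $\C^n$, then $V$ separates the same jets at suitable charts arbitrarily near $P$.
\item[(b)] If all nonzero elements of $\ini_a(V)$ have multiplicity at most $T$ at $(1,\dots,1)$, then the same holds for $V$ at some point near $P$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a basis $f_j$ of $V$ whose lowest weight parts form a basis of $\ini_a(V)$. The functions $h^{-v_a(f_j)}f_j(h^{1/a_1}z_1,\dots,h^{1/a_n}z_n)$ converge to these parts, locally uniformly, as $h\to0^+$. Surjectivity and injectivity of a jet map are open conditions.
\end{proof}

\begin{definition}
Let $\mathcal P_k(a)$ be the span of the monomials of weight at most $k$. For a finite family $\mathbf b$ of shapes we write $\mathbf b\prec a$ if, for every $\theta<1$ and all large real $k$, the space $\mathcal P_k(a)$ separates $\theta k$-jets for $\mathbf b$ at general (equivalently, at some) charts of $\C^n$.
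\end{definition}

\begin{remark}\label{subst}
Suppose that $V$ separates $x$-jets for a family containing $a$, and that $\mathbf b\prec a$. If $\theta<1$ and $x$ is large, then $V$ separates $\theta x$-jets, at suitable charts, for the family with $a$ replaced by $\mathbf b$. Indeed, let $V_0\subset V$ consist of the sections whose jets at the other charts vanish. Then $\ini_a(V_0)\supset\mathcal P_x(a)$, and Lemma \ref{zoom}(a) applies. In particular $\prec$ is transitive.

Moreover $(b_1,b_2)\prec(a_1,a_2)$ implies $(b_1,b_2,a_3,\dots,a_n)\prec(a_1,\dots,a_n)$. To see this, fix a monomial in $z_3,\dots,z_n$ of weight $\omega\le\theta k$. Its coefficient ranges over $\mathcal P_{k-\omega}(a_1,a_2)$, and we have $k-\omega\ge(1-\theta)k$ and $\theta k-\omega\le\theta(k-\omega)$.
\end{remark}

The last lemma is due to Ein, K\"uchle and Lazarsfeld \cite[\S2]{EKL}.

\begin{lemma}\label{diff}
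Let $U$ be a smooth variety, let $u\mapsto\sigma_u$ be a morphism $U\to H^0(kL)$, and let $Z\subset X\times U$ be an irreducible subvariety dominating $X$. If all derivatives of $\sigma$ of order at most $T$ in the directions of $U$ vanish on $Z$, then $\mult_x\sigma_u>T$ for all $(x,u)\in Z$.
\end{lemma}
\begin{proof}
At a general point $(x,u)\in Z$ the slice $\{x\}\times U$ is transversal to $Z$. So the order of $\sigma$ along $Z$ equals the order of its restriction to this slice, which exceeds $T$.
\end{proof}

\section{Single point constants and rational fibrations}

We need the following variant of the theorem of Hwang and Keum \cite{HK}. The argument, by chains of curves, is well known and goes back to \cite{EKL}. We include it for completeness.

\begin{proposition}\label{fibration}
Let $e$ be a rational number with $\eps(L;1)<e<\frac1n\sqrt[n]{L^n}$. Then there is a dominant rational map $f:X\dashrightarrow B$ with $0<\dim B<n$ such that the closure $F$ of the fiber through a general point $x$ is irreducible and satisfies $\eps(L|_F;x)\le e$.
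\end{proposition}
\begin{proof}
There are a flat family of curves $(C_h)_{h\in H}$ over an irreducible base and a smooth map $g:H\to X$ with $L.C_h\le e\mult_{g(h)}C_h$. Choose $k\gg0$ with $ke\in\Z$. By \eqref{count} there is an algebraic family of nonzero sections $\sigma_x\in H^0(kL)$, for $x$ in a dense open set, with $\mult_x\sigma_x>nke$.

Let $W\subset X\times X$ be an irreducible subvariety containing the diagonal, and let $U$ be a component of $\{(x,h):(x,g(h))\in W\}$. It dominates $W$, because $g$ is flat. So the closure $W'$ of $\{(x,y):(x,h)\in U,\ y\in C_h\}$ is irreducible and contains $W$. Suppose that $\mult_y\sigma_x\ge\mu$ for $(x,y)\in W$, where $\mu$ is an integer. The derivatives of $\sigma_x$ along $U$ of order less than $\mu-ke$ have multiplicity greater than $ke$ at $g(h)$, so they vanish on $C_h$. By Lemma \ref{diff}, $\mult_y\sigma_x\ge\mu-ke$ on $W'$.

Start with the diagonal, and replace $W$ by $W'$ as long as some choice of $U$ enlarges it. This stops after at most $n$ steps, so $\sigma_x(y)$ still vanishes on the final $W$. Thus $W\ne X\times X$. The sets $W^y=\{x:(x,y)\in W\}$ satisfy $W^{g(h)}\subset W^y$ for $y\in C_h$. For general $h$ and general $y\in C_h$ they have the same pure dimension and the same degree, so they are equal. Hence the rational map $y\mapsto W^y$ to the Chow variety contracts the general $C_h$. It is not constant, since $y\in W^y\ne X$. Its Stein factorization is the required map.
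\end{proof}

\section{Weighted points and ordinary points}

Here we construct the shapes used in the main proof. Fix an integer $q\ge2$ and put
\[
 \lambda=1+\tfrac1q,\qquad t=3q^n,\qquad S=\lambda^nt=3(q+1)^n,\qquad\Lambda=25qS.
\]
For $\beta\in\R_{\ge0}^{n-1}$ let $|\beta|=\sum\beta_l$ and
\[
 a(\beta)=\bigl(\lambda e^{-\beta_1},\dots,\lambda e^{-\beta_{n-1}},\ \lambda te^{|\beta|}\bigr).
\]
This shape has volume $S$. We call it \emph{fillable} if $\mathbf b\prec a(\beta)$, where $\mathbf b$ consists of $S$ copies of $\one$.

We begin in the plane. Let $s=S\lambda^{1-j}$ for some $1\le j\le n-1$, and put $p=s/\lambda^2$ and $N=p/q$. These three numbers are integers, and $N\ge3q\ge q+3$. Given $\xi=\sum_{i<s}c_ix^i$, put $w=y-\xi(x)$. For $f\in\C[x,y]$ and $\alpha>0$ let
\[
 d_\alpha(f)=\max\{i+\alpha j:\ x^iy^j\text{ occurs in }f\},\qquad
 o_\alpha(f)=\min\{i+\alpha j:\ x^iw^j\text{ occurs in }f\}.
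\]

\begin{lemma}\label{gap}
For very general $\xi$, every nonconstant $f$ satisfies $o_s(f)\le\lambda d_p(f)-\frac1q$.
\end{lemma}
\begin{proof}
Fix an integer $D\ge1$. Since $\lambda D\in\frac1q\Z$, it is enough to exclude a nonzero $f$ with $d_p(f)\le D$ and $o_s(f)\ge\lambda D$. Consider the vector space
\[
 W_\xi=\{g:\ d_p(g)\le D,\ o_s(g)\ge\lambda D-1\}.
\]
We show that $\dim W_\xi\le1$ for one special $\xi$, hence for the generic one. Then we show that $f$ would give two independent elements.

Let $P(x)$ have degree $N$ and distinct nonzero roots $x_1,\dots,x_N$. Let $Q(x)$ have degree less than $N$ and very general values $Q(x_i)$. Take $\xi\equiv Q/P \bmod x^s$. The irreducible polynomial $\Gamma=Py-Q$ has $d_p(\Gamma)=\lambda p$ and $o_s(\Gamma)=s=\lambda d_p(\Gamma)$.

Write $0\ne g\in W_\xi$ as $\Gamma^jg_1$ with $\Gamma\nmid g_1$. Let $\varphi(x)y^d$ be the leading term of $g_1$ in $y$, and put $u=d_p(g_1)-dp\ge\deg\varphi$. The polynomial $h=P^dg_1(x,Q/P)$ is nonzero, and
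\[
 o_s(g_1)\le\ord_0h,\qquad \deg h\le d_p(g_1)+dN=\lambda d_p(g_1)-u/q.
\]
Therefore
\begin{equation}\label{deficit}
 1\ge\lambda D-o_s(g)\ge\lambda\bigl(D-d_p(g)\bigr)+u/q+(\deg h-\ord_0h).
\end{equation}
So $d_p(g)=D$, $\deg\varphi\le u\le q$, and $h=x^Mh_1$ with $\deg h_1\le1$. At the roots of $P$ we get
\[
 h_1(x_i)=\mu_i\,\varphi(x_i),\qquad\text{where }\mu_i=Q(x_i)^d/x_i^M.
\]
View this as a linear system for $(h_1,\varphi)$. For $\mu_i=x_i^2$ it has only the zero solution, because $N>q+2$. The same is then true for general $\mu_i$. As the $Q(x_i)$ are very general, we must have $d=0$. Now $g_1=h$ has degree $u$, and \eqref{deficit} forces it to be a monomial. The equation $D=j\lambda p+u$ with $0\le u\le q<\lambda p$ determines $j$ and $u$. Hence $\dim W_\xi\le1$.

Suppose now that $f$ exists for generic $\xi$. We may take its coefficients in $\C(c_0,\dots,c_{s-1})$, one of them equal to $1$. With a new variable $c_s$, the number $o_s(f)$ is the order in $x$ of $\Phi=f(x,\xi+c_sx^s)$. If the coefficients of $f$ were constant, this order would be at most $D$. So there is a largest $j\le s-1$ with $f'=\partial f/\partial c_j\ne0$. By the chain rule
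\[
 f'(x,\xi+c_sx^s)=\frac{\partial\Phi}{\partial c_j}-\frac1x\,\frac{\partial\Phi}{\partial c_{j+1}}.
\]
Thus $f'\in W_\xi$. By our normalization $f'$ is not proportional to $f$, a contradiction.
\end{proof}

The next proof uses the uniqueness of an obstructing curve, which is familiar from \cite{DHKRS}.

\begin{lemma}\label{plane}
Let $0<\eta\le1/\Lambda$ and $0\le\alpha\le\eta$. Then there is $\beta\in[\eta,\Lambda\eta]$ with
\[
 (1,se^\alpha)\prec(\lambda e^{-\beta},\lambda pe^{\alpha+\beta}).
\]
\end{lemma}
\begin{proof}
Take $\xi$ very general. We use the chart $(w,x)$ for the first shape and the coordinates $(y,x)$ for the second. Put $s'=se^\alpha$ and $p_\beta=pe^{\alpha+2\beta}$, so that $\lambda e^{-\beta}=\sqrt{s'/p_\beta}$. Call an irreducible polynomial $f$ \emph{bad for $\beta$} if
\[
 o_{s'}(f)>\sqrt{s'/p_\beta}\cdot d_{p_\beta}(f).
\]

Suppose that no $f$ is bad for $\beta$. Let $a'$ be a rational shape slightly larger than the second shape. Consider the toric compactification of $\C^2$ with the ample $\mathbb Q$-divisor whose spaces of sections are the $\mathcal P_k(a')$. The closure of $\{f=0\}$ has degree $\max(a_1'i+a_2'j)\ge\lambda e^{-\beta}d_{p_\beta}(f)$, the maximum being taken over the monomials $x^iy^j$ of $f$. Its multiplicity $m_{(1,s')}$ equals $o_{s'}(f)$. So $(1,s')$ fits. Lemma \ref{fit}(a) gives the assertion as $a'$ tends to the second shape.

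Assume therefore that every $\beta\in[\eta,\Lambda\eta]$ has a bad polynomial. The local intersection number of coprime $f$ and $g$ at the chart is at least $o_{s'}(f)o_{s'}(g)/s'$. By the weighted B\'ezout theorem it is at most $d_{p_\beta}(f)d_{p_\beta}(g)/p_\beta$. So for each $\beta$ the bad polynomial is unique up to a scalar. Being bad is open in $\beta$, and the interval is connected. Hence a single $f$ is bad on the whole interval.

Put $B=o_{s'}(f)$. Then $o_s(f)\ge e^{-\eta}B$, and $\lambda d_p(f)<e^\eta B$ because $f$ is bad for $\eta$. Lemma \ref{gap} gives
\begin{equation}\label{large}
 1/q<(e^\eta-e^{-\eta})B\le3\eta B.
\end{equation}
Let $g$ be a nonzero partial derivative of $f$. It is coprime to $f$, and $o_{s'}(g)\ge B-s'$. The exponents of $f$ and $g$ lie in the two triangles
\[
 i,j\ge0,\qquad i+p_\beta j\le B\sqrt{p_\beta/s'}\qquad(\beta=\eta,\ \Lambda\eta).
\]
Their intersection has area $B^2/\bigl(s'(1+e^{(\Lambda-1)\eta})\bigr)$. By the theorem of Bernstein and Kouchnirenko \cite{Ber}, twice this area bounds the number of isolated common zeros in the torus, counted with multiplicity. Translations of $\C^2$ preserve the condition on the exponents, so the bound applies at our chart:
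\[
 \frac{B(B-s')}{s'}\le\frac{B^2}{s'}\cdot\frac{2}{1+e^{(\Lambda-1)\eta}}.
\]
Together with \eqref{large} and $s'\le2S$ this yields
\[
 \frac{(\Lambda-1)\eta}4\le\tanh\frac{(\Lambda-1)\eta}2\le\frac{s'}B\le6qS\eta,
\]
which contradicts the choice of $\Lambda$.
\end{proof}

\begin{proposition}\label{fillable}
Let $\eta_1,\dots,\eta_{n-1}\in(0,1/\Lambda]$ satisfy $\eta_{j+1}\ge2\Lambda\eta_j$. Then there is a fillable $a(\beta)$ with $\eta_j\le\beta_j\le\Lambda\eta_j$ for all $j$.
\end{proposition}
\begin{proof}
Let $\mathbf b$ consist of $S$ copies of $\one$. Hermite interpolation at $S$ points of the $z_n$-axis gives $\mathbf b\prec(1,\dots,1,S)$. Suppose that $\beta_1,\dots,\beta_{j-1}$ have been chosen. Their sum $\alpha$ is at most $\eta_j$. The $j$-th and the last entry of the current shape are $1$ and $S\lambda^{1-j}e^\alpha$. By Lemma \ref{plane} and Remark \ref{subst} we may replace them by $\lambda e^{-\beta_j}$ and $S\lambda^{-j}e^{\alpha+\beta_j}$, for some $\beta_j\in[\eta_j,\Lambda\eta_j]$. After $n-1$ steps we reach $a(\beta)$.
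\end{proof}

From now on $O(\cdot)$ hides a factor at most $q^{c}$, and \emph{small} means at most $q^{-c}$, with various exponents $c$ that depend only on $n$.

\begin{corollary}\label{shapes}
Let $\zeta>0$ be small and put $\tau=\zeta^{4n+1}$. There are fillable shapes $a_\zeta=a(\beta)$ and $b_\zeta=a(\beta')$, with $|\beta|,|\beta'|\le1$, such that:
\begin{itemize}
\item[(a)] $\tau\le\beta_j=O(\tau)$ for all $j$;
\item[(b)] a nonzero polynomial all of whose monomials have $b_\zeta$-weight in $[k,(1+\zeta^{4n})k]$ has multiplicity $O(\zeta k)$ at $(1,\dots,1)$.
\end{itemize}
\end{corollary}
\begin{proof}
For (a) take $\eta_j=(2\Lambda)^{j-1}\tau$. For (b) take $\eta_j=\zeta^{4n-2j}$, and let $\omega(u)$ be the linear form giving the $b_\zeta$-weight. If $0\ne u\in\Z^n$ and $\|u\|_\infty\le1/\zeta$, then
\[
 \lambda t\,\omega(u)=\Bigl(t\sum_{j<n}u_j+u_n\Bigr)+\sum_{j<n}(tu_j-u_n)\beta_j'+O(\zeta^{4n+3}).
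\]
The $n$ integers in brackets are $O(1/\zeta)$ and do not all vanish. In the sequence $1,\beta'_{n-1},\dots,\beta'_1$ each term is $O(\zeta^2)$ times the preceding one, and $\beta'_1\ge\zeta^{4n-2}$. So the first nonzero summand in this order dominates, and $|\omega(u)|>\zeta^{4n-1}$. Hence
\[
 K=\{u\in\R^n:\ \|u\|_\infty\le1/\zeta,\ |\omega(u)|\le\zeta^{4n-1}\}
\]
contains no nonzero lattice point. By Mahler's transference theorem \cite[Chapter VIII]{Cas}, the first minimum of $K$ times the last minimum of its polar body is bounded in terms of $n$. So there are $n$ independent integral linear forms $\psi_j$ which are $O(1)$ on $K$.

Let $f$ be a polynomial as in (b). The differences of its exponents lie in $O(\zeta k)\cdot K$, so each $\psi_j$ varies by $O(\zeta k)$ on them. Hence there is a product $R(u)$ of $O(\zeta k)$ factors $\psi_j(u)-c$ which vanishes at all exponents of $f$ but one. As in \cite{Dum}, the operator $R(z_1\partial_1,\dots,z_n\partial_n)$ turns $f$ into a nonzero monomial. Therefore $f$ has multiplicity at most $\deg R$ at $(1,\dots,1)$.
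\end{proof}

\section{Multiple point constants and rational fibrations}

We first recall the bound of K\"uchle \cite[Theorem 1.1]{Ku2}. For $n=2$ its last term is the threshold of \cite{SS}.

\begin{theorem}[K\"uchle]\label{kuechle}
For $r\ge2$,
\[
 \eps(L;r)\ge\min\Bigl\{\eps(L;1),\ \tfrac12\sqrt[n]{L^n},\ \bigl(1-\tfrac1r\bigr)^{\frac{n-1}n}\eup(L;r)\Bigr\}.
\]
\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
For every $n\ge2$ there is a constant $A$ with the following property. Let $X$ be a smooth complex projective variety of dimension $n$ and $L$ an ample line bundle on $X$. Let $0<\gamma\le\frac12$, and let $\ell\ge1$ and $r\ge\gamma^{-A}\ell$ be integers.
\begin{itemize}
\item[(a)] We have
\[
 \eps(L;r)\ge\Bigl(1-\frac{2^{-2^\ell}}r\Bigr)\min\bigl\{(1-\gamma)\,\eps(L;1),\ \eup(L;r)\bigr\}.
\]
\item[(b)] If
\[
 \eps(L;r)<\Bigl(1-\frac{2^{-2^\ell}}r\Bigr)\eup(L;r),
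\]
then there is a dominant rational map $f:X\dashrightarrow B$, with $0<\dim B<n$, such that for very general $P_1,\dots,P_r$ the closure $F_i$ of the fiber through any $P_i$ satisfies
\[
 \eps(L;r)\le\eps(L|_{F_i};P_i)<(1+\gamma)\,\eps(L;r).
\]
\end{itemize}
\end{theorem}

The main work is done for a real multiple of an ample line bundle normalized by
\begin{equation}\label{normal}
 L^n=r,\qquad\eps(L;1)\ge\lambda,\qquad r>\max\{2S',(5t)^n\},\quad\text{where }S'=4^nS.
\end{equation}
A \emph{configuration} is a finite family of shapes of total volume $r$, each equal to $\one$ or to some $a(\beta)$ with $|\beta|\le1$. All entries of these shapes are at most $5t$, and the first $n-1$ are at most $\lambda$. We put $M(C)=\sum m_i(C)$. The \emph{defect} of the configuration is the least $\delta\ge0$ such that it fits into $(1+\delta/r)L$.

We shall compare finitely many configurations at the same very general charts, which we choose as follows. First take very general charts $\tilde z^i$ given by rational functions. Let $\Bbbk$ be a countable field over which $X$, $L$, these charts and the countably many excluded closed sets are defined. For $c\in\C^{n-1}$ let $z^i(c)$ be the chart with coordinates
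\[
 z_l=\tilde z^i_l-c_l(\tilde z^i_n)^t\quad(l<n),\qquad z_n=\tilde z_n^i.
\]
We use the charts $z^i(c^i)$, where the entries of all the $c^i$ are algebraically independent over $\Bbbk$. They still avoid the excluded sets. Note that $v_{a(0)}$ is the same for all the charts $z^i(c)$.

The first lemma is a weighted version of K\"uchle's argument.

\begin{lemma}\label{rough}
Assume \eqref{normal}. For any configuration and any curve $C$ with $M(C)>L.C$:
\begin{itemize}
\item[(a)] $M(C)\le(1+2S'/r)\,L.C$, so the defect is at most $2S'$;
\item[(b)] $m_i(C)\le(4S'/r)\,L.C$ for all $i$;
\item[(c)] $\sum_{i\in J}m_i(C)\ge\frac N{2r}\,L.C$ for every set $J$ of $N\ge2\cdot4^n$ shapes of volume $S$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose first that $C$ passes through only one of the points, say $P$. If no branch is tangent to the $z_n$-axis, then $M(C)\le\lambda\mult_PC\le L.C$. Otherwise use \eqref{count} to find a section of $kL$ of multiplicity at least $5tk$ at $P$. The direction of the axis is very general, so we may assume that it is not in the tangent cone of the section. Then the section does not vanish on $C$, and $L.C\ge5t\mult_PC\ge M(C)$. Both cases are excluded, so $C$ passes through at least two of the points.

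We claim that for $0\le\theta_i\le2$
\begin{equation}\label{trick}
 \sum\theta_i^n\vol(a^i)\le r-S'\ \Longrightarrow\ \sum\theta_im_i(C)\le L.C.
\end{equation}
Choose distinct $P_i,P_j\in C$ with $\theta_im_i(C)\le\theta_jm_j(C)$. Replace $\theta_i$ by $0$ and $\theta_j$ by $2\theta_j$. The second sum in \eqref{trick} does not decrease, and the first remains less than $r$. So \eqref{count} gives a nonempty linear system with no condition at $P_i$. Being very general, $P_i$ is not a base point. Some member therefore does not contain $C$, and \eqref{bezout} proves the claim.

For (a) take all $\theta_i=1-S'/r$. For (b) take $\theta_i=2$ and $\theta_j=1-2S'/r$ for $j\ne i$. This gives $m_i(C)\le(2S'/r)M(C)$, and $M(C)\le2L.C$ by (a). For (c) take $\theta_i=0$ on $J$ and $\theta_i=1+N/r$ elsewhere. This is allowed, because
\[
 (1+N/r)^n(r-NS)\le r+2^nN-NS\le r-NS/2\le r-S'.
\]
We obtain $\sum_{i\in J}m_i(C)\ge\frac N{r+N}M(C)$, which implies (c).
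\end{proof}

The second lemma improves the defect.

\begin{lemma}\label{step}
Assume \eqref{normal}. Let $\zeta$ be small and $\tau=\zeta^{4n+1}$. Suppose that a configuration contains $b_\zeta$ and a set $J$ of $N\ge2\cdot4^n$ copies of $a(0)$, and that its defect is at most $N\tau/2$. Replace the shapes in $J$ by $a_\zeta$. Then the new configuration has defect $O(\tau\zeta)$, with a constant independent of $N$ and $r$.
\end{lemma}
\begin{proof}
Write $a_\zeta=a(\beta)$. Let $\delta$, $v_i$, $m_i$ and $M$ refer to the new configuration, and let $C$ be a curve with $M(C)>L.C$. We first show that $C$ has high contact with the last axis of one of the charts. Then we move this chart and differentiate, to get a section which does not vanish on $C$. The shape $b_\zeta$ limits the number of derivatives needed.

\emph{Step 1. For some $i\in J$, a branch of $C$ at $P_i$ satisfies}
\begin{equation}\label{contact}
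 \ord z_l>t\ord z_n\quad\text{for all }l<n.
\end{equation}
Consider a branch for which \eqref{contact} fails, and put $\mu=\min_{l<n}\ord z_l$. It contributes $\lambda\mu$ to $m_{a(0)}(C)$ and at most $e^{-\tau}\lambda\mu$ to $m_{a_\zeta}(C)$. If this held for all branches at all points of $J$, Lemma \ref{rough}(c) would give, for the old configuration,
\[
 M_{\mathrm{old}}(C)\ge M(C)+\tau\sum_{i\in J}m_i(C)>\Bigl(1+\frac{N\tau}{2r}\Bigr)L.C.
\]
This contradicts the hypothesis. We fix $i$ and a branch with \eqref{contact}.

\emph{Step 2. A multiplicity bound.} For $k\gg0$ let $V\subset H^0(kL)$ be defined by
\[
 v_j(\sigma)\ge k\quad(j\ne i),\qquad v_{a(0)}(\sigma)\ge e^{-|\beta|}(1-\tau^2)k\quad\text{at }P_i.
\]
The weights for $a(0)$ and $a_\zeta$ differ by a factor at most $e^{|\beta|}$. So every nonzero $\sigma\in V$ has $v_i(\sigma)\ge(1-O(\tau))k$. Lemma \ref{fit}(b), applied to $(1+\delta/r)L$, gives
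\[
 \sum_j\vol(a^j)\,v_j(\sigma)\le kr(1+\delta/r)^{n-1}\le k(r+2^n\delta).
\]
Since the volumes add up to $r$, at the chart carrying $b_\zeta$ we get
\[
 k\le v_{b_\zeta}(\sigma)\le\bigl(1+O(\delta+\tau)\bigr)k.
\]
All monomials occurring in $\ini_{b_\zeta}(V)$ have weights in this range. By Lemma \ref{zoom}(b) there is an integer $T$ such that all nonzero elements of $V$ have multiplicity at most $T$ at a general point of $X$, where
\begin{equation}\label{T}
 T=O(k)\ \text{ in any case},\qquad T=O(\zeta k)\ \text{ if }\delta=O(\tau).
\end{equation}
The first bound holds because $\delta\le2S'$ and the multiplicity of a polynomial is at most its degree. The second is Corollary \ref{shapes}(b).

\emph{Step 3. A section not vanishing on $C$.} Let $\Bbbk'$ be the algebraic closure of the field generated over $\Bbbk$ by the $c^j$ with $j\ne i$. Let $v^c$ denote $v_{a_\zeta}$ in the chart $z^i(c)$. By the count \eqref{count} over the field $\Bbbk'(c)$, there is a nonzero polynomial map $c\mapsto\sigma_c\in H^0(kL)$, defined over $\Bbbk'$, with
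\[
 v_j(\sigma_c)\ge k\quad(j\ne i),\qquad v^c(\sigma_c)\ge(1-\tau^2)k.
\]
Its values lie in $V$. Let $\Sigma\subset X\times\C^{n-1}$ be the common zero set of its derivatives in $c$ of order at most $T$. By Lemma \ref{diff} and Step 2, no component of $\Sigma$ dominates both factors. The point $c^i$ is generic over $\Bbbk'$. So the fiber of $\Sigma$ over $c^i$ lies in a hypersurface $G\subset X$ defined over $\Bbbk'$.

Expand a local equation of $G$ in the coordinates $\tilde z^i$, and let $g_0$ be its lowest part for the weights $(t,\dots,t,1)$. On the branch from Step 1, $\tilde z^i_l/(\tilde z^i_n)^t$ tends to $c^i_l$. Thus $C\subset G$ would imply $g_0(c^i,1)=0$. This is impossible, because $g_0(\,\cdot\,,1)$ is a nonzero polynomial over $\Bbbk'$. Hence some derivative $\sigma'$ of $\sigma_c$ at $c=c^i$, of order at most $T$, does not vanish on $C$.

\emph{Step 4. The cost of differentiation.} Clearly $v_j(\sigma')\ge k$ for $j\ne i$. On a power series in the coordinates $z^i(c)$, the operator $\partial/\partial c_l$ acts by differentiating the coefficients and adding $-z_n^t\,\partial/\partial z_l$. So it lowers weights by at most
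\[
 \lambda^{-1}\bigl(e^{\beta_l}-e^{-|\beta|}\bigr)=O(\tau).
\]
Therefore $v_i(\sigma')\ge(1-\tau^2)k-O(\tau T)$. By \eqref{bezout} and Lemma \ref{rough}(b),
\[
 M(C)\le\Bigl(1+\frac{O(\tau^2+\tau T/k)}r\Bigr)L.C.
\]
This holds for every $C$ with $M(C)>L.C$. The first bound in \eqref{T} gives $\delta=O(\tau)$. Now the second bound applies, and it gives $\delta=O(\tau\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that \eqref{normal} and $r\ge q^{c}\ell$, for a suitable $c=c(n)$, imply
\begin{equation}\label{goal}
 \eps(L;r)\ge1-2^{-2^\ell}/r.
\end{equation}
Put $\rho=1+\frac1{8n+2}$, $\zeta_{j+1}=\zeta_j^\rho$ and $\tau_j=\zeta_j^{4n+1}$, so that $\tau_{j+1}=\tau_j\zeta_j^{1/2}$. For $\zeta_1$ take a negative power of $q$, with exponent depending only on $n$, such that Lemma \ref{step} applies for all $\zeta\le\zeta_1$ and its bound is at most $\tau\zeta^{1/2}$. Let $N=\lceil4S'/\tau_1\rceil$ and $h=(8n+2)\ell$. Then $h(N+1)S=O(\ell)$, so we may assume that this number is at most $r$.

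Start with the configuration consisting of $b_{\zeta_1},\dots,b_{\zeta_h}$, of $h$ groups of $N$ copies of $a(0)$, and of $r-h(N+1)S$ copies of $\one$. Its defect is at most $2S'\le N\tau_1/2$. For $j=1,\dots,h$ in turn, replace the shapes of the $j$-th group by $a_{\zeta_j}$. By Lemma \ref{step} and induction, the defect after step $j$ is at most $\tau_{j+1}\le N\tau_{j+1}/2$. Since $\rho^h\ge2^\ell$, the final defect satisfies $\delta\le2^{-2^\ell}$.

The final configuration fits into $L'=(1+\delta/r)L$, and each of its shapes is $\one$ or fillable. By Lemma \ref{fit}(a) and Remark \ref{subst}, for every $\theta<1$ and $k\gg0$ the space $H^0(kL')$ separates ordinary $\theta k$-jets at $r$ suitable points. Hence $\eps(L';r)\ge1$ by \eqref{demailly}, and \eqref{goal} follows.

Now we prove (a). Take $q=\lceil2/\gamma\rceil\le\gamma^{-3}$, and let $m$ be the minimum in the statement. Put $r'=\lfloor L^n/m^n\rfloor\ge r$ and $m'=\sqrt[n]{L^n/r'}$. Then $m\le m'\le(1+1/r)m$. For large $A$ we have $r\ge q$, and so
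\[
 \lambda m'\le(1+1/q)^2(1-2/q)\,\eps(L;1)\le\eps(L;1).
\]
Thus \eqref{goal} applies to $L/m'$ and $r'$ once $A$ is large enough. As $\eps(L;r)\ge\eps(L;r')$, this proves (a).

For (b) we enlarge $A$ and apply (a) with $\gamma/3$. By the hypothesis the minimum is attained by its first term. Hence
\[
 \eps(L;r)\ge(1-1/r)(1-\gamma/3)\,\eps(L;1)>\eps(L;1)/(1+\gamma).
\]
Choose a rational $e$ with $\eps(L;1)<e<(1+\gamma)\eps(L;r)$. We may assume $r\ge(2n)^n$, so that $e<\frac1n\sqrt[n]{L^n}$. Proposition \ref{fibration} gives the map $f$ and the upper bound. The lower bound holds because $\eps(L|_{F_i};P_i)\ge\eps(L;1)\ge\eps(L;r)$.
\end{proof}

The scrolls of \cite{SS}, taken in dimension $n$, show that $\gamma$ cannot be omitted.

\begin{example}
Let $r>n$, let $X\subset\mathbb P^{r+n-2}$ be a smooth rational normal scroll of dimension $n$ and degree $r-1$, and let $L=\mathcal O_X(1)$. Then $\eps(L;1)=1$ and $\eup(L;r)=(1-1/r)^{1/n}$. The span of $r$ general points cuts out a curve of degree $r-1$ through them. Hence
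\[
 \eps(L;r)\le1-\frac1r\le\Bigl(1-\frac1{2r}\Bigr)\eup(L;r).
\]
So the hypothesis of (b) holds for every $\ell\ge1$. But no fiber computes $\eps(L;r)$ exactly, since a very ample bundle has single point constants at least $1$ on every subvariety. The inequality in (a) fails as soon as $\gamma\le1/(nr)$. Thus the lower bound for $r$ has to grow like a power of $1/\gamma$.
\end{example}

We expect that the remaining error term is unnecessary. This would be a uniform version of the Nagata--Biran conjecture. Our method does not reach it, because each improvement of the defect uses new points.

\begin{conjecture}\label{conj}
For every $n\ge2$ and $\gamma>0$ there is $r_0$ such that, for all $(X,L)$ of dimension $n$ and all $r\ge r_0$,
\[
 \eps(L;r)\ge\min\bigl\{(1-\gamma)\,\eps(L;1),\ \eup(L;r)\bigr\}.
\]
\end{conjecture}

The conjecture predicts an ampleness criterion on blow-ups. We can prove this criterion for multiplicities up to a doubly exponential function of $r$. For surfaces and $m=1$, a criterion of this kind was given by K\"uchle \cite{Ku1}.

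\begin{corollary}
There is $A'=A'(n)$ with the following property. Let $L$ be an ample line bundle on $X$, let $0<\gamma\le\frac12$, and let $m\le(1-\gamma)\eps(L;1)$ be a positive integer. Let $\pi$ be the blow-up of
\[
 r\ge\gamma^{-A'}\log_2\log_2(4m)
\]
general points, with exceptional divisors $E_i$. Then $\pi^*L-m\sum E_i$ is ample if and only if $L^n>rm^n$.
\end{corollary}
\begin{proof}
The condition is clearly necessary. Conversely, assume $L^n\ge rm^n+1$. Let $\ell$ be the least positive integer with $2^{2^\ell}>2nm^n$, and put $\theta=1-2^{-2^\ell}/r$. For large $A'$, Theorem \ref{main}(a) applies with $\ell$ and $\gamma/2$. We have $\theta(1-\gamma/2)\eps(L;1)>m$ and
\[
 \bigl(\theta\,\eup(L;r)\bigr)^n>m^n\Bigl(1-\frac1{2rm^n}\Bigr)\Bigl(1+\frac1{rm^n}\Bigr)\ge m^n.
\]
So $\eps(L;r)>m$. The divisor is therefore ample for very general points, and for general points by openness of ampleness.
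\end{proof}

\end{document}
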